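\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\eit}{\tilde{e}_i}
\newcommand{\fit}{\tilde{f}_i}
\newcommand{\emax}{\tilde{e}_i^{\,\max}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\lvw}{\Lambda(W;\nu)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Grass}{Grass}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
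\numberwithin{equation}{subsection}

\begin{document}
\title{Crystal bases and socle filtrations\\
{\large (A direct proof of Saito's theorem on quiver varieties)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove Saito's theorem that the irreducible components of Nakajima's
Lagrangian quiver varieties form the crystal $B(\lambda)$. One tower of
vector bundles, attached to a socle filtration, yields the components, their
dimension and the crystal operators, with no use of symplectic geometry or of
the geometric construction of $B(\infty)$.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 17B37; Secondary 16G20.}}

\section{Introduction}

Let $\mathfrak g$ be a symmetric Kac--Moody algebra. Kashiwara \cite{K1}
attached a crystal $B(\infty)$ to $U_q^-(\mathfrak g)$ and a crystal
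$B(\lambda)$ to each dominant integral weight $\lambda$. Kashiwara and Saito
\cite{KS} realized $B(\infty)$ on the irreducible components of Lusztig's
nilpotent varieties. Saito \cite{S} then realized $B(\lambda)$ on the
irreducible components of the Lagrangian subvarieties $\lvw$ of Nakajima's
quiver varieties \cite{N1}, \cite{N2}. His proof is a reduction to \cite{KS}.
It therefore rests on the Lagrangian property, on a second crystal structure
given by transposition and its compatibility with the first, and on abstract
characterizations of both $B(\infty)$ and $B(\lambda)$. The recent extension
to symmetrizable algebras \cite{HJV} follows the same strategy. Nakajima
\cite{N3} gave two other proofs, both through torus actions on the ambient
symplectic variety. The first uses tensor product varieties and Joseph's
theorem on closed families of crystals. The second \cite[\S8]{N3} leads to a
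combinatorial model which is essentially Kashiwara's description of
$B(\lambda)$ by sequences of integers \cite{K2}.

In this paper we prove Saito's theorem, for all symmetric $\mathfrak g$ and
all $\lambda$, by reading those sequences directly from the points of $\lvw$.
A point is a framed module over the preprojective algebra. We filter it by
taking socles one vertex at a time, and call the sequence of dimensions of
the layers its {\it type}. The modules of a given type are built layer by
layer, and each step is the choice of one linear map $\gamma$ between spaces
of known dimension. Counting the parameters in $\gamma$ shows that the
nonempty loci of fixed type are irreducible and all have the same dimension,
so their closures are the components. Computing the rank of a general
$\gamma$ gives Kashiwara's formula for the crystal operators. This is the
whole comparison: none of the ingredients listed above is needed. We quote
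only the existence of $\lvw$ as a quotient variety and Kashiwara's algebraic
description of $B(\lambda)$ (Theorem \ref{kashiwara}). The embedding theorem
behind that description is also an input of \cite{KS}, and hence of \cite{S}.

Several of the individual steps are known. Induction on the part of a module
at one vertex goes back to Lusztig \cite[\S12]{L}. The rank computation in
\S4.5 is the one in the proof of \cite[Proposition 5.3.1(1)]{KS}, and once
the theorem is known, the agreement of types with Kashiwara's sequences can
also be read off from \cite{KS}. The Grassmannians of \S4.3 are those of
\cite{N2} and \cite{S}; we include the proof. The filtration is the refined
socle series used by Geiss, Leclerc and Schr\"oer \cite{GLS} for reduced
words (see also \cite{J}), and cutting a variety into irreducible pieces of
equal dimension is the method of Spaltenstein \cite{Sp} for Springer fibers.
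Our contribution is to start from the partition by type and to carry out the
rank computation on the entire filtration at once, which makes the remaining
parts of the earlier proofs unnecessary.

\section{Preliminaries}

\subsection{}
Let $\{\alpha_i\}_{i\in I}$ and $\{h_i\}_{i\in I}$ be the simple roots and
coroots of $\mathfrak g$, where $I$ is finite and
$\langle h_i,\alpha_j\rangle=\langle h_j,\alpha_i\rangle$. We write $P$ for
the weight lattice and put $Q_-=-\sum_i\Z_{\ge0}\alpha_i$. A dominant weight
$\lambda\in P$ is fixed once and for all.

\subsection{Crystals}
All our crystals have finite $\eps_i$ and $\varphi_i$. Thus a {\it crystal}
is a set $B$ with maps $\wt:B\to P$, $\eps_i:B\to\Z$ and
$\eit,\fit:B\to B\sqcup\{0\}$ such that, for $b,b'\in B$, the relations
$b'=\fit b$ and $b=\eit b'$ are equivalent and imply
\[
\wt(b')=\wt(b)-\alpha_i,\qquad \eps_i(b')=\eps_i(b)+1 .
\]
One puts $\varphi_i(b)=\eps_i(b)+\langle h_i,\wt(b)\rangle$. When
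$\eps_i(b)\ge0$ we write $\emax b=\eit^{\,\eps_i(b)}b$.

The crystal $B(\lambda)$ of the irreducible $U_q(\mathfrak g)$-module of
highest weight $\lambda$ has the following two properties \cite{K1}.
\begin{description}
\item[(H1)] There is a unique element of weight $\lambda$, and every element
is obtained from it by applying operators $\fit$.
\item[(H2)] $\fit b\ne0$ if and only if $\varphi_i(b)>0$.
\end{description}

\subsection{}
Fix a sequence $(i_1,i_2,\dots)$ in $I$ in which every element occurs
infinitely often. Let $\Z^\infty$ be the set of sequences of integers
$\ba=(a_1,a_2,\dots)$ with $a_k=0$ for large $k$. Put
\[
\sigma_k(\ba)=a_k+\sum_{l>k}\langle h_{i_k},\alpha_{i_l}\rangle a_l,
\]
\[
\wt(\ba)=\lambda-\sum_k a_k\alpha_{i_k},\qquad
\eps_i(\ba)=\max\{\sigma_k(\ba)\mid i_k=i\}\ge0 .
\]
Consider the indices $k$ with $i_k=i$ and $\sigma_k(\ba)=\eps_i(\ba)$. The
operator $\fit$ adds $1$ to $a_k$ at the smallest of them. If
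$\eps_i(\ba)>0$, the operator $\eit$ subtracts $1$ from $a_k$ at the largest
of them; otherwise $\eit\ba=0$. This makes $\Z^\infty$ a crystal, usually
written $\cdots\otimes B_{i_2}\otimes B_{i_1}\otimes T_\lambda$. We denote
the zero sequence by $\bzero$.

\begin{thm}[Kashiwara]\label{kashiwara}
There is an injective map $\Psi:B(\lambda)\to\Z^\infty$ which sends the
element of weight $\lambda$ to $\bzero$, preserves $\wt$ and all $\eps_i$,
and satisfies $\Psi(\fit b)=\fit\Psi(b)$ whenever $\fit b\ne0$.
\end{thm}

The map $\Psi$ is the embedding of $B(\lambda)$ in
$B(\infty)\otimes T_\lambda$ from \cite{K1}, followed by the iterated
embedding of \cite[Theorem 2.2.1]{K2}. The explicit formulas can be found in
\cite[\S3 and \S4.1]{Na}. The theorem is purely algebraic and involves no
quivers.

We shall need a closed formula for $\emax$.

\begin{lemma}\label{emax}
Let $\ba\in\Z^\infty$ and $i\in I$, and put
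$m_k=\max\{\sigma_l(\ba)\mid l\ge k,\ i_l=i\}$. Then $\eps_i(\ba)=m_1$, and
the $k$-th entry of $\emax\ba$ is $a_k-m_k+m_{k+1}$.
\end{lemma}

\begin{proof}
We have $m_1\ge m_2\ge\cdots\ge0$, so the claim is clear if $m_1=0$. Suppose
$m_1>0$ and let $\eit$ act at the index $p$. Among the $\sigma_l$ with
$i_l=i$, those with $l<p$ drop by $2$, $\sigma_p$ drops by $1$, and the others
are unchanged and smaller than $m_1$. Hence $m_k$ drops by $1$ for $k\le p$
and is unchanged for $k>p$. So $\eit$ leaves every $a_k-m_k+m_{k+1}$
unchanged, and we conclude by induction on $m_1$.
\end{proof}

\section{Quiver varieties}

\subsection{}
Let $(I,H)$ be the quiver with $-\langle h_i,\alpha_j\rangle$ arrows from $i$
to $j$ for $i\ne j$, and with no loops. An arrow $\tau$ goes from
$\out(\tau)$ to $\inn(\tau)$, and $\bar\tau$ is the opposite arrow. Choose
$\epsilon:H\to\C^*$ with $\epsilon(\bar\tau)=-\epsilon(\tau)$.

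For $\nu\in Q_-$ let $V=\bigoplus_iV_i$ be an $I$-graded complex vector space
with $\nu=-\sum_i(\dim V_i)\alpha_i$, and let $G(\nu)=\prod_iGL(V_i)$. Put
$\tV_i=\bigoplus_{\out(\tau)=i}V_{\inn(\tau)}$, so that
\begin{equation}\label{euler}
\dim\tV_i-2\dim V_i=\langle h_i,\nu\rangle .
\end{equation}
A family $B$ of linear maps $B_\tau:V_{\out(\tau)}\to V_{\inn(\tau)}$ gives,
at each vertex, two maps
\[
V_i\xrightarrow{\ x_i\ }\tV_i\xrightarrow{\ y_i\ }V_i,\qquad
x_i=(B_\tau)_{\out(\tau)=i},\quad
y_i=\sum_{\out(\tau)=i}\epsilon(\tau)B_{\bar\tau}.
\]
We call $(V,B)$ a {\it module} if $y_ix_i=0$ for all $i$ and $B$ is nilpotent,
that is, all sufficiently long paths act by zero.

\subsection{}
Fix a graded space $W$ with $\dim W_i=\langle h_i,\lambda\rangle$. A
{\it framed module} $M=(V,B,t)$ is a module with a graded linear map
$t:V\to W$. It is {\it stable} if $\Ker t$ contains no nonzero submodule. By
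nilpotency, a nonzero submodule contains a nonzero homogeneous vector killed
by all arrows. Hence $M$ is stable if and only if
\begin{equation}\label{stable}
(x_i,t_i):V_i\to\tV_i\oplus W_i\quad\text{is injective for every }i .
\end{equation}
A stable framed module has no automorphism $g\ne1$, since $\Imm(g-1)$ is a
submodule of $\Ker t$.

\begin{defn}
$\lvw$ is the quotient by $G(\nu)$ of the variety of pairs $(B,t)$ which make
$V$ a stable framed module. For $\nu\notin Q_-$ it is empty. We write
$B(W;\nu)$ for its set of irreducible components and put
$B(W)=\bigsqcup_\nu B(W;\nu)$.
\end{defn}

This is the subvariety ``$s=0$, $B$ nilpotent'' of Nakajima's quiver variety
considered in \cite[\S4.3]{S}. The quotient exists as a variety and the
quotient map is a principal bundle \cite[\S3]{N2}. Its points are the
isomorphism classes of stable framed modules, and an algebraic family of such
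modules defines a morphism to it. We shall not use that $\lvw$ is Lagrangian,
nor that it is equidimensional. The number
\begin{equation}\label{dnu}
d(\nu)=\sum_i\dim V_i\dim W_i
-\frac12\sum_{i,j}\langle h_i,\alpha_j\rangle\dim V_i\dim V_j
\end{equation}
will turn out to be the dimension of every component.

\section{Construction of the crystal}

\subsection{}
The {\it socle filtration} $0=F_0\subset F_1\subset\cdots$ of a module
$(V,B)$, with respect to $(i_1,i_2,\dots)$, is the chain of submodules
\[
F_k=F_{k-1}+\{v\in V_{i_k}\mid B_\tau v\in F_{k-1}
\text{ whenever }\out(\tau)=i_k\}.
\]
In other words, $F_k/F_{k-1}$ is the kernel of the map $x_{i_k}$ of the module
$V/F_{k-1}$. If $F_k\ne V$, then some $x_i$ has a nonzero kernel on $V/F_k$, so
the chain grows at or before the next occurrence of $i$. Thus $F_k=V$ for all
$k$ beyond a bound depending only on $\dim V$. Induction on $k$ shows that
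\begin{equation}\label{sub}
\text{the socle filtration of a submodule $V'$ is $(V'\cap F_k)_{k\ge0}$.}
\end{equation}

\begin{defn}
The {\it type} of a module, framed or not, is the sequence
$\ba\in\Z^\infty$ with $a_k=\dim F_k/F_{k-1}$. We denote by
$\Lambda(\ba)\subset\lvw$ the set of points of type $\ba$, where
$\lambda+\nu=\wt(\ba)$.
\end{defn}

Each $\lvw$ is the disjoint union of finitely many sets $\Lambda(\ba)$.

\subsection{}
Fix $\ba$ with $\Lambda(\ba)\ne\emptyset$. Let $E_k$ be a vector space of
dimension $a_k$ placed at the vertex $i_k$, and put
\[
V^k=\bigoplus_{l>k}E_l,\qquad V=V^0 .
\]
We regard $V^k$ as the quotient $V^{k-1}/E_k$. By \eqref{euler},
\begin{equation}\label{sigma}
\sigma_k(\ba)=a_k+2\dim V^k_{i_k}-\dim\tV^k_{i_k}.
\end{equation}
Let $Y_k$ be the variety of module structures on $V^k$ whose socle filtration
with respect to $(i_{k+1},i_{k+2},\dots)$ is
$0\subset E_{k+1}\subset E_{k+1}\oplus E_{k+2}\subset\cdots$. For large $k$ it
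is a point.

\begin{lemma}\label{tower}
Let $k\ge1$ and $i=i_k$, and let $Y_k^\circ\subset Y_k$ be the open subset
where $x_i$ is injective. Dividing by $E_k$ makes $Y_{k-1}$ a vector bundle
over $Y_k^\circ$ with fiber $\Hom(\Coker x_i,E_k)$.
\end{lemma}

\begin{proof}
At a point of $Y_{k-1}$ all arrows kill $E_k$. Such a point is therefore given
by its quotient $B\in Y_k$ and by the components of the arrows in $E_k$. As
there are no loops, $\tV^{k-1}_i=\tV^k_i$, and these components form one
linear map $\gamma:\tV^k_i\to E_k$. In terms of the maps $x_i,y_i$ of $B$, the
two maps of $V^{k-1}$ at the vertex $i$ are
\begin{equation}\label{step}
V^k_i\oplus E_k\xrightarrow{\ (x_i,\,0)\ }\tV^k_i
\xrightarrow{\ (y_i,\,\gamma)\ }V^k_i\oplus E_k .
\end{equation}
Conversely, any pair $(B,\gamma)$ defines a nilpotent family of maps on
$V^{k-1}$. The relations at the vertices $j\ne i$ hold because the arrows kill
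$E_k$. The relation at $i$ reads $\gamma x_i=0$. The first step of the socle
filtration is $\Ker x_i\oplus E_k$, and if this equals $E_k$, the later steps
are pulled back from $V^k$. So $(B,\gamma)$ belongs to $Y_{k-1}$ exactly when
$x_i$ is injective and $\gamma x_i=0$. Finally, $\Coker x_i$ is a vector bundle
on $Y_k^\circ$.
\end{proof}

Let $Y$ be the open set of stable pairs $(B,t)$ in
$Y_0\times\bigoplus_i\Hom(V_i,W_i)$. Every socle filtration splits as a
filtration of graded spaces, so the morphism $Y\to\lvw$ has image
$\Lambda(\ba)$. In particular $Y\ne\emptyset$. By Lemma \ref{tower}, $Y$ and all
the $Y_k$ are irreducible, and the projections $Y\to Y_k$ are dominant.

\begin{prop}\label{components}
Every nonempty $\Lambda(\ba)$ is an irreducible constructible set of dimension
$d(\nu)$. The map $\ba\mapsto\overline{\Lambda(\ba)}$ is a bijection from the
set of types occurring in $\lvw$ onto $B(W;\nu)$.
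\end{prop}

\begin{proof}
As the image of $Y$, the set $\Lambda(\ba)$ is irreducible and constructible.
Isomorphisms respect socle filtrations. So the fibers of $Y\to\Lambda(\ba)$ are
the orbits of the stabilizer $G_\ba\subset G(\nu)$ of the flag
$(E_1\oplus\dots\oplus E_k)_k$, and this group acts freely. We have
\[
\dim Y_0=\sum_ka_k\bigl(\dim\tV^k_{i_k}-\dim V^k_{i_k}\bigr),\qquad
\dim G_\ba=\sum_ka_k\bigl(a_k+\dim V^k_{i_k}\bigr).
\]
By \eqref{sigma} and the symmetry of the Cartan matrix,
\[
\dim G_\ba-\dim Y_0=\sum_ka_k\sigma_k(\ba)
=\frac12\sum_{k,l}\langle h_{i_k},\alpha_{i_l}\rangle a_ka_l .
\]
Hence $\dim\Lambda(\ba)=\dim Y-\dim G_\ba=d(\nu)$.

Thus the closures of the nonempty $\Lambda(\ba)$ are finitely many irreducible
closed sets of equal dimension which cover $\lvw$, so they are its components.
They are distinct, because the sets $\Lambda(\ba)$ are disjoint and each
contains a dense open subset of its closure.
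\end{proof}

For $Z\in B(W)$ we denote by $\psi(Z)\in\Z^\infty$ the type of a general point
of $Z$. By the proposition, $\psi$ is injective and
$Z=\overline{\Lambda(\psi(Z))}$.

\subsection{}
Fix $i\in I$. For a framed module $M$ put $\eps_i(M)=\dim\Coker y_i$. This
function is upper semicontinuous on $\lvw$. Let $\lvw_{i,c}$ be the locally
closed set where it equals $c$. For a component $Z$ let $\eps_i(Z)$ be its
value at a general point, and let $B(W;\nu)_{i,c}$ be the set of components
with $\eps_i(Z)=c$.

Let $r(M)$ be the framed submodule of $M$ obtained by replacing $V_i$ with
$\Imm y_i$. It is stable, and $\eps_i(r(M))=0$. Since $y_i$ has constant rank
on $\lvw_{i,c}$, we get a morphism
\[
r:\lvw_{i,c}\longrightarrow\Lambda(W;\bar\nu)_{i,0},\qquad
\bar\nu=\nu+c\alpha_i .
\]
Put $n=\langle h_i,\lambda+\bar\nu\rangle$.

\begin{lemma}\label{fiber}
Every fiber of $r$ is the image of an injective morphism from the
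Grassmannian $\Grass_c(\C^n)$. In particular, it is empty if $c>n$, and
irreducible of dimension $c(n-c)$ otherwise.
\end{lemma}

\begin{proof}
Let $\bar M=(\bar V,\bar B,\bar t)$ be a point of $\Lambda(W;\bar\nu)_{i,0}$.
By \eqref{stable}, the map $(\bar x_i,\bar t_i)$ identifies $\bar V_i$ with a
subspace of $K=\Ker\bar y_i\oplus W_i$. As $\bar y_i$ is surjective,
\eqref{euler} gives $\dim K/\bar V_i=n$.

For $\bar V_i\subset U\subset K$ with $\dim U/\bar V_i=c$, define $M_U$ by
enlarging $\bar V_i$ to $V_i=U$. Here $(x_i,t_i)$ is the inclusion of $U$ in
$\tV_i\oplus W_i$, the map $y_i$ is $\bar y_i$ followed by $\bar V_i\subset U$,
and the other maps are unchanged. All arrows of $M_U$ take values in $\bar M$,
so $M_U$ is nilpotent. The relation $y_jx_j=0$ and condition \eqref{stable}
are inherited from $\bar M$ for $j\ne i$, and hold by construction for $j=i$.
Clearly $\eps_i(M_U)=c$ and $r(M_U)=\bar M$.

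Conversely, let $M$ be a point of the fiber. The isomorphism
$r(M)\cong\bar M$ is unique, because $\bar M$ has no nontrivial automorphism.
Hence $M\cong M_U$ for exactly one $U$, namely the image of $(x_i,t_i)$.
\end{proof}

\begin{prop}\label{bijection}
If $c>n$, then $B(W;\nu)_{i,c}$ is empty. If $0\le c\le n$, then
\[
Z\longmapsto\bar Z=\text{the closure of }r\bigl(Z\cap\lvw_{i,c}\bigr)
\]
is a bijection $B(W;\nu)_{i,c}\to B(W;\bar\nu)_{i,0}$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{fiber}. Let $c\le n$. By
\eqref{dnu}, the dimension $c(n-c)$ of the fibers of $r$ equals
$d(\nu)-d(\bar\nu)$. For $Z\in B(W;\nu)_{i,c}$ we have $\dim Z=d(\nu)$, hence
$\dim\bar Z\ge d(\bar\nu)$. So $\bar Z$ is a component, and
$\eps_i(\bar Z)=0$. Moreover, $Z$ meets the fiber of $r$ over a general point
of $\bar Z$ in a closed subset of full dimension, and so contains that fiber.
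Therefore $\bar Z$ determines $Z$. Finally, for any
$Z'\in B(W;\bar\nu)_{i,0}$ the set $r^{-1}(Z')$ has dimension $d(\nu)$. It
thus contains a dense open subset of some component $Z$, and then
$\eps_i(Z)=c$ and $\bar Z=Z'$.
\end{proof}

\subsection{}
For $Z\in B(W;\nu)$ put $\wt(Z)=\lambda+\nu$. By Proposition \ref{bijection},
for each $i$ the set $B(W)$ is partitioned into {\it $i$-strings}
\[
Z_0,Z_1,\dots,Z_n,\qquad n=\langle h_i,\wt(Z_0)\rangle,
\]
where $Z_c$ is the unique component with $\eps_i(Z_c)=c$ and $\bar Z_c=Z_0$.

\begin{defn}
On each $i$-string we set $\eit Z_c=Z_{c-1}$ and $\fit Z_c=Z_{c+1}$, with the
convention $Z_{-1}=Z_{n+1}=0$.
\end{defn}

These are the operators of \cite[Definition 4.4.1]{S}, since the
correspondence $\varpi_1\varpi_2^{-1}$ used there is the map $r$. Note that
$\emax Z=\bar Z$.

\begin{thm}\label{crystal}
$B(W)$ is a crystal with the properties {\rm(H1)} and {\rm(H2)}.
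\end{thm}

\begin{proof}
The crystal axioms and (H2) hold because $\wt(Z_c)=\wt(Z_0)-c\alpha_i$,
$\eps_i(Z_c)=c$ and $\varphi_i(Z_c)=n-c$. The only element of weight $\lambda$
is the point $\Lambda(W;0)$. In a nonzero module the maps $y_i$ cannot all be
surjective, by nilpotency. So every other component has $\eps_i>0$ for some
$i$, and (H1) follows by induction on $\dim V$.
\end{proof}

\subsection{}
We now compute the crystal operators on the tower of \S4.2.

\begin{prop}\label{key}
For $Z\in B(W)$ and $i\in I$ we have
\[
\eps_i(Z)=\eps_i(\psi(Z)),\qquad \psi(\emax Z)=\emax\psi(Z).
\]
\end{prop}

\begin{proof}
Put $\ba=\psi(Z)$ and use the notation of \S4.2 and of Lemma \ref{emax}. For a
point of $Y_{k-1}$ let $c_k$ be the dimension of the cokernel of $y_i$ on the
module $V^{k-1}$. This function is upper semicontinuous, so its general value
is its minimum. We show by descending induction that this value is $m_k$. Both
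numbers vanish for large $k$.

If $i_k\ne i$, then $V^{k-1}_i=V^k_i$ and the arrows kill $E_k$. Hence
$c_k=c_{k+1}$, and also $m_k=m_{k+1}$.

If $i_k=i$, then \eqref{step} shows that at the point $(B,\gamma)$
\[
c_k=c_{k+1}+a_k-\rank\bigl(\gamma|_{\Ker y_i}\bigr).
\]
For fixed $B\in Y_k^\circ$, the restriction of $\gamma$ runs through all linear
maps from $\Ker y_i/\Imm x_i$ to $E_k$. By \eqref{sigma},
\[
\dim(\Ker y_i/\Imm x_i)=\dim\tV^k_i-2\dim V^k_i+c_{k+1}
=c_{k+1}+a_k-\sigma_k(\ba).
\]
The largest possible rank is the smaller of this number and $a_k$. So the
minimum of $c_k$ on the fiber over $B$ is $\max(c_{k+1},\sigma_k(\ba))$, and
its minimum on $Y_{k-1}$ is $\max(m_{k+1},\sigma_k(\ba))=m_k$. This completes
the induction.

The maps $Y\to Y_k$ and $Y\to Z$ are dominant. Hence a general point $M$ of $Z$
comes from a point of $Y$ at which $c_k=m_k$ for all $k$. In particular,
$\eps_i(Z)=c_1=m_1=\eps_i(\ba)$. Let $\bar V\subset V$ be the underlying space
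of $r(M)$. Its image in $V^{k-1}=V/F_{k-1}$ has codimension $c_k$, that is,
\[
\dim\bar V/(\bar V\cap F_{k-1})=\sum_{l\ge k}a_l-m_k .
\]
By \eqref{sub}, the $k$-th entry of the type of $r(M)$ is therefore
$a_k-m_k+m_{k+1}$. By Lemma \ref{emax} this type is $\emax\ba$. Since $r(M)$ is
a general point of $\emax Z$, the proof is complete.
\end{proof}

\subsection{}
We arrive at Saito's theorem \cite[Theorem 4.6.4]{S}.

\begin{thm}\label{main}
The maps $\psi$ and $\Psi$ have the same image, and
\[
\Psi^{-1}\circ\psi:\ \bigsqcup_\nu B(W;\nu)\longrightarrow B(\lambda)
\]
is an isomorphism of crystals.
\end{thm}

\begin{proof}
The injection $\psi$ sends $\Lambda(W;0)$ to $\bzero$ and preserves weights. By
Proposition \ref{key} it preserves $\eps_i$, and on an $i$-string it satisfies
$\eit^{\,c}\psi(Z_c)=\psi(Z_0)$, that is, $\psi(Z_c)=\fit^{\,c}\psi(Z_0)$. Hence
$\psi(\fit Z)=\fit\psi(Z)$ whenever $\fit Z\ne0$. So $\psi$ has all the
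properties stated for $\Psi$ in Theorem \ref{kashiwara}.

Both $B(W)$ and $B(\lambda)$ satisfy (H1) and (H2). Therefore each of the two
images is the smallest subset of $\Z^\infty$ which contains $\bzero$ and which
contains $\fit\ba$ whenever it contains $\ba$ and $\varphi_i(\ba)>0$. The
resulting bijection $\Psi^{-1}\circ\psi$ preserves $\wt$, $\eps_i$ and
$\varphi_i$. By (H2) it commutes with all $\fit$, and hence with all $\eit$.
\end{proof}

\subsection{}
The proof also says which component belongs to a given element of the crystal.

\begin{cor}
A sequence $\ba$ is the type of a stable framed module if and only if
$\ba\in\Psi(B(\lambda))$. The component corresponding to $b\in B(\lambda)$ is
the closure of $\Lambda(\Psi(b))$. In particular, $\lvw$ has pure dimension
$d(\nu)$, and its components are as many as the elements of weight
$\lambda+\nu$ in $B(\lambda)$.
\end{cor}

\begin{proof}
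Combine Proposition \ref{components} and Theorem \ref{main}.
\end{proof}

\begin{example}
Let $\mathfrak g=\mathfrak{sl}_3$, $\dim W_i=\dim V_i=1$ for $i=1,2$, and
$(i_k)=(1,2,1,2,\dots)$. If the arrow $V_1\to V_2$ vanishes, the type is
$(1,1,0,\dots)=\tilde f_2\tilde f_1\bzero$, and these points form a projective
line. Otherwise the type is $(0,1,1,0,\dots)=\tilde f_1\tilde f_2\bzero$, and
these points form an affine line. The two closures correspond to the two
elements of weight zero in the crystal of the adjoint representation.
\end{example}

\end{document}
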